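# A short proof of excision in analytic cyclic cohomology

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note gives a simpler proof of the Excision Theorem of Meyer's thesis [M1]. In its most familiar form, the theorem attaches to each extension $K\rightarrowtail E\twoheadrightarrow Q$ with a bounded linear section an exact sequence

$$\begin{array}{ccccc} HE^0(Q)&\to&HE^0(E)&\to&HE^0(K)\\ \uparrow&&&&\downarrow\\ HE^1(K)&\leftarrow&HE^1(E)&\leftarrow&HE^1(Q)\end{array}$$

in Connes's entire cyclic cohomology [C]. We prove the full statement, for bivariant analytic cyclic cohomology in both variables and for arbitrary complete bornological algebras. The Chern–Connes character of [M1] does not depend on excision and is not discussed.

Excision in the periodic theory is due to Cuntz and Quillen [CQ2]. Puschnigg [P] extended their method to the entire theory; as noted in [M1], this covers inductive limits of Banach algebras. The general case is harder because the powers of a small set need not remain small, even after rescaling.

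Meyer's proof [M1, M2, M3] uses the left ideal generated by $K$ in the analytic tensor algebra $\mathcal TE$. It establishes a series of module isomorphisms, builds a free bimodule resolution from them, and then shows that this ideal is analytically quasi-free. The last step requires an action of $\mathcal TE$ on a second tensor algebra and a delicate construction of invariant small sets. The non-Archimedean proof in [CMM] follows the same plan.

We need none of these three steps, nor the theory of universal nilpotent extensions. Instead, we replace $Q$ by the two-term DG-algebra $D=E\oplus K\varepsilon$ and look at $D$ in two standard models of cyclic homology.

- In the $(b,B)$-complex, a geometric series shows that $D$ is equivalent to $Q$. The estimate amounts to counting the subsets of a finite set.
- In the X-complex of the tensor algebra, we cut each word after each $\varepsilon$. This exhibits the quotient of the complex of $D$ by that of $E$ as the $(b,B)$-complex of Meyer's left ideal $L$, up to a contractible kernel.

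Since $L$ is an analytically nilpotent extension of $K$, Goodwillie's theorem finishes the proof.

The algebra $D$ was used by Quillen [Q] to study the cyclic homology of a quotient. Deducing periodic excision from Goodwillie's theorem [G] through a connective DG-algebra is an idea of Land and Tamme [LT], and it suggested the present argument. Dundas and Kittang [DK] use a related simplicial resolution. These papers do not treat growth conditions. As far as I know, the two steps above and their combination are new.

Section 2 sets up the complexes, and Section 3 proves the theorem. The appendix reproves three standard facts, so that no lemma of [M1] is assumed. We quote only some algebraic identities from [CQ1] and the basic properties of bornological completions.

## 2. Analytic tensor algebras and cyclic complexes

### 2.1 Conventions

All spaces are complex vector spaces with a convex bornology, whose members are called *small*. They need not be complete or separated. The symbol $\otimes$ denotes the algebraic tensor product, with the bornology generated by products of small sets.

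For a subset $S$ of an algebra $A$, put $\langle S\rangle=S\cup\{1\}\subset A^+$ and $S^\infty=\bigcup_{n\ge1}S^n$. An algebra is *a-nilpotent* if $S^\infty$ is small for every small $S$.

Complexes are $\mathbb Z/2$-graded. *Equivalence* means bounded chain homotopy equivalence, and $H^*(Z;Z')$ is the homology of the complex of bounded maps $Z\to Z'$. An extension is *allowable* if it has a bounded linear section.

An allowable extension of complexes yields six-term exact sequences in both variables of $H^*$. Their connecting maps are signed products with a natural class, represented by the commutator of the boundary with a section. By Yoneda's lemma, a chain map is an equivalence exactly when it induces isomorphisms on $H^*(Z;-)$ for all $Z$. Thus the five lemma holds for equivalences. Moreover, the quotient map of an allowable extension is an equivalence exactly when its kernel is contractible.

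A *DG-algebra* will be a graded algebra $A=A_0\oplus A_1$ with $A_1\cdot A_1=0$ and a bounded graded derivation $\delta\colon A_1\to A_0$. We call this grading the *weight*. Ordinary algebras have $A_1=0$. Small sets $S\subset A$ are taken to consist of homogeneous elements.

We extend $\delta$ to tensor powers by the Leibniz rule, and use Koszul signs with respect to the weight. Operators built from the multiplication and from permutations of tensor factors then commute with $\delta$. They satisfy the same identities as for ordinary algebras.

### 2.2 The analytic bornology

Let $TA=\bigoplus_{n\ge1}A^{\otimes n}$. We write its product by juxtaposition and the product of $A$ with a dot. Put $\omega(a,b)=a\cdot b-ab$. Let $\tau\colon TA\to A$ be the multiplication homomorphism and $JA$ its kernel. Define
$$\Delta\colon (TA)^+\to (TA)^+\otimes A\otimes (TA)^+,\qquad \Delta(a_1\cdots a_n)=\sum_i a_1\cdots a_{i-1}\otimes a_i\otimes a_{i+1}\cdots a_n .$$
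We abbreviate this as $\Delta x=\sum x'\otimes a\otimes x''$. The X-complex of $TA$ is $TA\oplus\bigl((TA)^+\otimes A\bigr)$ with boundary
$$\partial(x\otimes a)=[x,a],\qquad \partial x=\sum\pm\, x''x'\otimes a ,$$
where $\pm$ is the Koszul sign.

Let $\Omega^0A=A$ and $\Omega^nA=A^+\otimes A^{\otimes n}$ for $n\geq1$. As in [CQ1], we identify $X(TA)$ with $\Omega A$ by
$$\langle a_0\rangle\,\omega(a_1,a_2)\cdots\omega(a_{2m-1},a_{2m})\leftrightarrow\langle a_0\rangle\, da_1\dots da_{2m},\qquad x\otimes a\leftrightarrow x\,da .$$
Here $\langle a_0\rangle$ is $a_0$ or $1$. An *$S$-monomial* is a form $\langle a_0\rangle da_1\dots da_n$ whose entries $a_i$ lie in $S$. It has a degree $n$ and a weight $w\le n+1$. The *analytic bornology* on $\Omega A$, and hence on $TA$, is generated by the sets of all $S$-monomials, for small $S$.

Replacing $S$ by $CS$ multiplies a monomial of degree $n$ by $C^n$ or $C^{n+1}$. Hence **factors of exponential growth in the degree do not affect boundedness**. We use this without further comment.

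The following lemma is a variant of Meyer's estimate for $JA$.

**Lemma 2.1.** *Let $N\subset A$ be an a-nilpotent ideal, possibly zero, and let $S\subset A$ and $U\subset N$ be small. Consider the products in $TA$ of factors from $S$, $U$ and $\omega(S,S)$, with at most two consecutive factors from $S$. These products form a small set.*

*Consequently, the multiplication of $TA$ and the map $\Delta$ are bounded, and $JA$ is a-nilpotent.*

*Proof.* Let $S'$ be the set of products in $A$ of elements of $S\cup U$ with at most four consecutive factors from $S$. With $F=S\cup\dots\cup S^4$, we have $S'\subset F\cup(\langle F\rangle\cdot U)^\infty\cdot\langle F\rangle$. This is small because $\langle F\rangle\cdot U$ is small in $N$.

Expand a given product from right to left into monomials, using
$$\begin{aligned} a\,a_0\,y&=(a\cdot a_0)\,y-\omega(a,a_0)\,y,\\ \omega(a,b)\,a_0\,y&=a\,\omega(b,a_0)\,y+\omega(a,b\cdot a_0)\,y-\omega(a\cdot b,a_0)\,y, \end{aligned}$$
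where $y$ is a product of $\omega$'s. A monomial without leading coefficient $a_0$ needs no rewriting. At each stage the leading coefficient is the product in $A$ of a string of consecutive factors from $S\cup U$, possibly followed by the first argument of the next $\omega$. Hence all entries lie in $S'$.

A product of $m$ factors is therefore a signed sum of at most $3^m$ $S'$-monomials. Applying this to $3S$ and $3U$ proves the first claim.

The case $U=\{0\}$ shows that the multiplication is bounded. It also shows that $JA$ is a-nilpotent, since small subsets of $JA$ lie in disked hulls of sets $\langle S\rangle\,\omega(S,S)^\infty$. Finally, $\Delta$ is a derivation and
$$\Delta\omega(a,b)=1\otimes a\cdot b\otimes1-1\otimes a\otimes b-a\otimes b\otimes 1 .$$
So $\Delta$ maps an $S$-monomial of degree $2m$ to a sum of at most $3m+1$ elementary tensors, whose factors lie in fixed small sets. ∎

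### 2.3 The two complexes

Let $b$ and $B$ be the Hochschild and Connes operators on $\Omega A$, and let $\sigma=(-1)^n$ on $\Omega^nA$. We make $\Omega A$ into a complex in two ways, both graded by the parity of $n+w$.

| complex | boundary | bornology generated by the sets of |
|---|---|---|
| $\mathcal X(A)$ | $\partial+\sigma\delta$ | $\sqrt{w!}\;x$ |
| $\mathcal C(A)$ | $b+B+\sigma\delta$ | $\sqrt{(n+w)!}\;x$ |

Here $x$ runs through the $S$-monomials for a small set $S$. The listed elements are called *$S$-generators*. Both boundaries are bounded: for $\partial$ use Lemma 2.1, and for $b$, $B$, $\delta$ count terms.

If $A$ is an ordinary algebra, then $\mathcal X(A)$ is $X(TA)$ with the analytic bornology, and the bounded functionals on $\mathcal C(A)$ are the entire cochains. For complete $A$, the analytic tensor algebra $\mathcal TA$ is the completion of $TA$. By definition,
$$HA^*(A;A')=H^*\bigl(X(\mathcal TA);X(\mathcal TA')\bigr).$$

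The next three facts are known for ordinary complete algebras [CQ1, M1]. They are proved in the appendix.

**Proposition 2.2.** *For a complete bornological algebra $A$, the complex $X(\mathcal TA)$ is naturally isomorphic to the completion of $\mathcal X(A)$.*

**Proposition 2.3.** *For a DG-algebra $A$, there is a natural equivalence $\mathcal X(A)\to\mathcal C(A)$.*

**Proposition 2.4** (Goodwillie's theorem)**.** *Let $N\rightarrowtail A\twoheadrightarrow\bar A$ be an allowable extension of ordinary bornological algebras with $N$ a-nilpotent. Then $\mathcal X(A)\to\mathcal X(\bar A)$ and $\mathcal C(A)\to\mathcal C(\bar A)$ are equivalences.*

## 3. Excision in analytic cyclic cohomology

Fix an extension $(i,p)\colon K\rightarrowtail E\twoheadrightarrow Q$ of complete bornological algebras and a bounded linear section $s$. Relative complexes such as $X(\mathcal TE:\mathcal TQ)$ are the kernels of the maps induced by $p$.

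**Theorem 3.1** (Excision Theorem)**.** *The map $\varrho\colon X(\mathcal TK)\to X(\mathcal TE:\mathcal TQ)$ induced by $i$ is an equivalence. There is a natural class $\xi\in HA^1(Q;K)$ such that, for each complete bornological algebra $A$, the signed products with $[i]$, $[p]$ and $\xi$ form natural six-term exact sequences*
$$\cdots\to HA^j(A;K)\to HA^j(A;E)\to HA^j(A;Q)\to HA^{j+1}(A;K)\to\cdots,$$
$$\cdots\to HA^j(Q;A)\to HA^j(E;A)\to HA^j(K;A)\to HA^{j+1}(Q;A)\to\cdots,$$
*with $j\in\mathbb Z/2$. The same holds for analytic cyclic homology and cohomology, and for entire cyclic cohomology.*

### 3.1 Outline of the proof

Let $D=E\oplus K\varepsilon$, where $K\varepsilon$ is a copy of the $E$-bimodule $K$ in weight one and $\delta(k\varepsilon)=k$. This is a DG-algebra, and $p$ extends to a homomorphism $D\to Q$. The part of weight zero in $\mathcal X(D)$ is the subcomplex $\mathcal X(E)$. We identify
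$$Y=\mathcal X(D)/\mathcal X(E)$$
with the part of positive weight.

Put $R=(TE)^+$ and $L=R\otimes K$, with the tensor product bornology. The bounded map $r\otimes k\mapsto rk$ identifies $L$ algebraically with the left ideal of $TE$ generated by $K$. The left $R$-module structure is bounded, so $L$ is a bornological algebra.

The proof rests on two results.

**Theorem 3.2.** *The map $\mathcal C(D)\to\mathcal C(Q)$ is an equivalence.*

**Theorem 3.3.** *There is an equivalence $\psi\colon Y\to\mathcal C(L)$ of odd degree, natural for morphisms of extensions.*

*Proof of Theorem 3.1.* The homomorphism $\tau\colon L\to K$ has the bounded section $k\mapsto1\otimes k$. A small subset $U$ of its kernel is small in $JE$, so $U^\infty$ is small in $R$ by Lemma 2.1. Then $U^\infty=U\cup U^\infty U$ is small in $L$. Thus the kernel is a-nilpotent. Proposition 2.4 and Theorem 3.3 now give a natural odd equivalence $Y\to\mathcal C(K)$.

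Let $D'$ and $Y'$ be the corresponding objects for the extension $K\rightarrowtail K\twoheadrightarrow0$. This extension maps to the given one, and we obtain a morphism of allowable extensions of complexes
$$\begin{array}{ccccc} \mathcal X(K)&\rightarrowtail&\mathcal X(D')&\twoheadrightarrow&Y'\\ \downarrow&&\downarrow&&\downarrow\\ \mathcal X(E:Q)&\rightarrowtail&\mathcal X(D:Q)&\twoheadrightarrow&Y. \end{array}$$
The right vertical map is an equivalence because it is compatible with the equivalences to $\mathcal C(K)$.

Applying $s$ to the entries of monomials gives bounded linear sections for $\mathcal X(D)\to\mathcal X(Q)$ and $\mathcal X(E)\to\mathcal X(Q)$. By Theorem 3.2 and Proposition 2.3, both middle terms are therefore contractible. The five lemma shows that the left vertical map is an equivalence.

Completion is an additive functor, so it preserves equivalences and allowable extensions. By Proposition 2.2, $\varrho$ is an equivalence and
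$$X(\mathcal TE:\mathcal TQ)\rightarrowtail X(\mathcal TE)\twoheadrightarrow X(\mathcal TQ)$$
is allowable. Let $\xi$ be the connecting class of this extension followed by $[\varrho]^{-1}$. Both factors are natural.

The asserted sequences are those of this extension, with test complex $X(\mathcal TA)$. The test complex $\mathbb C$ gives analytic cyclic homology and cohomology. The latter is entire cyclic cohomology by Proposition 2.3. ∎

### 3.2 A contraction of $\mathcal C(D:Q)$

We prove Theorem 3.2. The map $\mathcal C(D)\to\mathcal C(Q)$ has a bounded linear section, so it suffices to contract its kernel.

Split $D=sQ\oplus K\oplus K\varepsilon$. To test boundedness, we may restrict attention to small sets $S\subset sQ\cup K\cup K\varepsilon$. Let $\nu$ be the operator that multiplies a monomial by the number of its entries in $K\cup K\varepsilon$. Then $\mathcal C(D:Q)$ is the direct summand where $\nu\ge1$.

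Define $h\colon D\to D$ by $h(k)=k\varepsilon$ and $h=0$ on $sQ\oplus K\varepsilon$. Extend it to $\Omega D$ by the graded Leibniz rule. It is bounded on $\mathcal C(D)$ and preserves $\mathcal C(D:Q)$. We have $\delta h+h\delta=\nu$, and $h$ commutes with $B$. Hence
$$\Lambda:=[\,b+B+\sigma\delta,\ h\sigma\,]=\nu+\Phi,\qquad \Phi:=(bh-hb)\sigma .$$
The chain map $\Lambda$ is null-homotopic. If it has a bounded inverse on $\mathcal C(D:Q)$, then $h\sigma\Lambda^{-1}$ is the desired contraction.

Up to signs, $\Phi$ is given by the formula for $b$ with the multiplication replaced by
$$\phi(x,y)=h(x)\cdot y+(-1)^{|x|}x\cdot h(y)-h(x\cdot y).$$
Terms involving the adjoined unit vanish. Since $\phi$ raises the weight by one, it takes values in $K\varepsilon$ and vanishes unless $x,y\in E$.

So each term of $\Phi$ merges two cyclically adjacent entries from $E$ into one entry in $K\varepsilon$, and *this new entry is never merged again*. In particular, $\Phi$ lowers $n$ by one and preserves $n+w$. The series
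$$\Lambda^{-1}=\sum_{j\ge0}(-\nu^{-1}\Phi)^j\,\nu^{-1}$$
is therefore finite on each form, and it inverts $\Lambda$ on $\mathcal C(D:Q)$.

Apply this series to an $S$-generator of degree $n$. A term of the $j$th summand is determined by an ordered choice of $j$ of the at most $n+1$ cyclic gaps between its entries. There are at most $j!\binom{n+1}{j}$ such choices. After $m$ mergers there are at least $m$ entries in $K\varepsilon$, so that $\nu\ge m$. Thus each term has a coefficient of modulus at most $1/j!$.

Because $n+w$ is unchanged, the result is a linear combination of $(S\cup\phi(S,S))$-generators. The sum of the moduli of the coefficients is at most
$$\sum_j\binom{n+1}{j}=2^{n+1}.$$
Hence $\Lambda^{-1}$ is bounded. ∎

### 3.3 The part of positive weight

We prove Theorem 3.3. Cutting a word after each letter from $K\varepsilon$ gives an isomorphism
$$\bigoplus_{w\ge0}L^{\otimes w}\otimes R\cong(TD)^+,\qquad l_1\otimes\dots\otimes l_w\otimes r\mapsto l_1\varepsilon\cdots l_w\varepsilon\,r ,$$
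where $(rk)\varepsilon$ means $r\,(k\varepsilon)$.

**Lemma 3.4.** *The analytic bornology of $(TD)^+$ is generated by the sets*
$$\{\,l_1\varepsilon\cdots l_w\varepsilon\,r\mid w\ge0,\ l_i\in U,\ r\in V\,\}$$
*with small $U\subset L$ and $V\subset R$.*

*Proof.* To show that these sets are small, we may assume $V=\langle S\rangle\langle\omega(S,S)^\infty\rangle$ and $U=V\otimes S'$ with small $S\subset E$ and $S'\subset K$. Then Lemma 2.1 applies, with $N=K\varepsilon$.

Conversely, take an even $S$-monomial of weight $w$, where $S\subset D$ is small. Replace each factor $\omega(a,b)$ that has an argument in $K\varepsilon$ by $a\cdot b-ab$. This gives at most $2^w$ terms. In each term, the letters of weight one lie in $S\cup S\cdot S$. The segments before, between and after them lie in
$$V=\langle S_0\rangle\,\langle\omega(S_0,S_0)^\infty\rangle\,\langle S_0\rangle,\qquad S_0=S\cap E .$$
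This set is small in $R$ by Lemma 2.1. The factor $2^w$ is absorbed by doubling $U$. ∎

Let $M\subset TD$ be the part of positive weight. Then
$$Y=M\ \oplus\ (M\otimes E)\ \oplus\ \bigl((TD)^+\otimes K\varepsilon\bigr).$$
The three summands are spanned by the elements
$$y=l_1\varepsilon\cdots l_w\varepsilon\,r,\qquad y\otimes e,\qquad z=l_1\varepsilon\cdots l_{w-1}\varepsilon\,r\otimes k\varepsilon\qquad(w\ge1).$$
For $z$ we put $l_w=rk$. By Lemma 3.4, the bornology of $Y$ is generated by $\sqrt{w!}$ times these elements, with $l_i,r,e,k$ in fixed small sets.

For $l=(l_1,\dots,l_w)\in L^{\otimes w}$, write $[l]_0=l_1\,dl_2\dots dl_w$ and $[l]_1=dl_1\dots dl_w$. Let
$$\lambda l=(-1)^{w-1}(l_w,l_1,\dots,l_{w-1}),\qquad b'l=\sum_{j<w}(-1)^{j-1}(\dots,l_jl_{j+1},\dots).$$
In $\mathcal C(L)$ we have
$$B[l]_0=\sum_{j=0}^{w-1}[\lambda^jl]_1,\qquad B[l]_1=0,\qquad b[l]_1=[(1-\lambda)l]_0-[b'l]_1 .$$

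Define the natural odd map $\psi\colon Y\to\mathcal C(L)$ by
$$\psi(y)=[rl_1,l_2,\dots,l_w]_0,\qquad \psi(y\otimes e)=0,\qquad \psi(z)=[l_1,\dots,l_w]_1 .$$
It has the linear section $[l]_0\mapsto l_1\varepsilon\cdots l_w\varepsilon$, $[l]_1\mapsto z$. Both maps are bounded, because the factor $\sqrt{w!}$ in $Y$ matches the factor $\sqrt{n!}$ in $\mathcal C(L)$ for $n\in\{w-1,w\}$, up to $\sqrt w$.

**The map $\psi$ intertwines the boundaries.** In the following, terms of weight zero are dropped.

- In $\partial y$, the letters from $E$ contribute to $M\otimes E$. The last letter of $l_j\varepsilon$ contributes a term with image $(-1)^{j(w-j)}[l_{j+1},\dots,l_w,rl_1,l_2,\dots,l_j]_1$. The sign is that of $\lambda^{w-j}$, so $\psi\partial y=B\psi y$.
- The operator $\delta$ deletes the $j$th $\varepsilon$ of $y$ with sign $(-1)^{j-1}$. For $j<w$ this multiplies $l_j$ and $l_{j+1}$. For $j=w$ the image is $(-1)^{w-1}[l_wrl_1,l_2,\dots,l_{w-1}]_0$. So $\psi\delta y=b\psi y$.
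- We have $\partial z=l_1\varepsilon\cdots l_w\varepsilon-(-1)^{w-1}k\varepsilon\,l_1\varepsilon\cdots l_{w-1}\varepsilon\,r$. Its image is $[(1-\lambda)l]_0$.
- Deleting the last $\varepsilon$ of $z$ gives an element of $M\otimes E$. So $\psi(\sigma\delta z)=-[b'l]_1$.
- We have $\psi\partial(y\otimes e)=\psi(ye)-\psi(ey)=0$, and $\delta$ preserves $M\otimes E$.

**The kernel of $\psi$ is contractible.** It equals $M_0\oplus(M\otimes E)$ with $M_0=M\cap\ker\psi$. By the computations above, it is invariant under $\partial$ and $\delta$ separately.

For $x=l_1\varepsilon\cdots l_w\varepsilon$ and $r\in R$ with $\Delta r=\sum r'\otimes a\otimes r''$, put
$$g(xr)=\sum r''xr'\otimes a .$$
This defines a bounded map $g\colon M\to M\otimes E$, since $\Delta$ is bounded.

A telescoping sum gives $\partial g(xr)=xr-rx$. Here $rx$ is the image of $\psi(xr)$ under the section of $\psi$, so $\partial g=1$ on $M_0$. The Leibniz rule for $\Delta$ gives
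$$g\partial(xr\otimes e)=g(xre)-g(exr)=xr\otimes e .$$
Thus $\partial\colon M\otimes E\to M_0$ is a bornological isomorphism with inverse $g$. It follows that $\partial$ vanishes on $M_0$ and that $g|_{M_0}$ commutes with $\delta$.

Extend $g|_{M_0}$ by zero on $M\otimes E$. Then $[\partial+\sigma\delta,g]=1$ on $\ker\psi$. Since $\psi$ has a bounded linear section, it is an equivalence. ∎

## Appendix. Three standard facts

### A.1 Completions

We prove Proposition 2.2. Bounded multilinear maps into complete spaces extend uniquely to completions [H]. Hence the completion of $\Omega^n(TA)$ is $\Omega^n(\mathcal TA)$. For the same reason, it does not matter whether the tensor powers of $A$ are completed before forming $\mathcal TA$, as is done in [M1].

Write $\mathbf d$ for the differential of $\Omega(TA)$. By Lemma 2.1, the maps
$$\natural(y\,\mathbf dx)=\sum x''yx'\otimes a,\qquad u(x\otimes a)=x\,\mathbf da,\qquad \nabla(y\,\mathbf dx)=-\sum yx'\,\mathbf da\,\mathbf dx''$$
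are bounded. The Leibniz rule gives
$$\natural u=1,\qquad \natural b=0,\qquad 1-u\natural=b\nabla .$$
These identities persist after completion. So $\natural$ identifies $X_1(\mathcal TA)=\Omega^1(\mathcal TA)/b\,\Omega^2(\mathcal TA)$ with the completion of $(TA)^+\otimes A$. The boundaries agree because $\natural\mathbf d=\partial$ and $bu=\partial$. ∎

### A.2 Comparison of the two boundaries

We prove Proposition 2.3, following Cuntz and Quillen and using the polynomials of [M1, Appendix A.5.2].

Let $\kappa=1-bd-db$. It commutes with $b$ and $d$. We quote the following identities from [CQ1, §§3 and 5], applied to $A^+$. On $\Omega^nA$,
$$\kappa^{n+1}d=d,\qquad \kappa^nb=b,\qquad(\kappa^n-1)(\kappa^{n+1}-1)=0,\qquad B=\sum_{j=0}^n\kappa^jd,$$
$$\kappa^j(\langle a_0\rangle da_1\dots da_n)=\pm\, da_{n-j+1}\dots da_n\,\langle a_0\rangle\, da_1\dots da_{n-j}\qquad(0\le j\le n).$$
Furthermore, with $\gamma=b-(1+\kappa)d$,
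$$\partial=\gamma\quad\text{on odd forms},\qquad \partial=B-\sum_{j=0}^{m-1}\kappa^{2j}b\quad\text{on }\Omega^{2m}A .$$

Let $P$ be the spectral projection onto the generalized $1$-eigenspace of $\kappa^2$. Let $G$ be zero on the range of $P$ and inverse to $1-\kappa^2$ on its kernel. Both operators commute with $b$, $d$ and $\delta$. On $\Omega^0A$ we have $P=1$ and $G=0$.

For $n\geq1$, put
$$e_n(t)=\frac{1+t+\dots+t^{n-1}}n,\qquad f_n(t)=e_n(t)\,e_{n+1}(t)\bigl(1-(n-\tfrac12)(t-1)\bigr).$$
Then $f_n\equiv1$ modulo $(t-1)^2$, and $f_n$ is divisible by $e_ne_{n+1}$. On $\Omega^nA$, the operators $P$ and $G$ are therefore the polynomials $f_n(t)$ and $(1-f_n(t))^2/(1-t)$, evaluated at $t=\kappa^2$. They have degree at most $8n$ in $\kappa$, and their coefficients grow polynomially in $n$.

For $j\le n$, the operator $\kappa^j$ maps an $S$-monomial to a signed sum of at most $n+1$ $(S\cup S\cdot S)$-monomials. Iterating this eight times shows that $P$ and $G$ are bounded on both $\mathcal X(A)$ and $\mathcal C(A)$.

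The operator $1-\kappa^2$ is null-homotopic for both boundaries. Indeed,
$$[b+B,(1+\kappa)d]=1-\kappa^2,\qquad [\partial,\gamma_0]=\gamma^2=\kappa^2-1,$$
where $\gamma_0$ is $\gamma$ on even forms and zero on odd forms. These bounded homotopies anticommute with $\sigma\delta$. Hence $1-P=G(1-\kappa^2)$ is null-homotopic on both complexes.

Since $\kappa$ has finite order on $b\,\Omega^nA$ and on $d\,\Omega^nA$, we have $\kappa^2b=b$ and $\kappa^2d=d$ on the range of $P$. There,
$$\partial=B-mb\quad\text{in degree }2m,\qquad \partial=b-\frac{B}{m+1}\quad\text{in degree }2m+1 .$$
Let $c$ be multiplication by $(-1)^mm!$ in degrees $2m$ and $2m+1$. Then $c\,\partial\,c^{-1}=b+B$ on the range of $P$. Since $w\le n+1$,
$$1\le\frac{\sqrt{(n+w)!}}{\lfloor n/2\rfloor!\,\sqrt{w!}}\le4^{n+1}.$$
So $c$ is a bornological isomorphism from $\mathcal X(A)$ to $\mathcal C(A)$. The natural chain maps $cP$ and $c^{-1}P$ have both composites equal to $P$, and are thus inverse up to homotopy. ∎

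### A.3 Analytically nilpotent extensions

We prove Proposition 2.4. By Proposition 2.3 it suffices to treat $\mathcal X$. A section $s$ of $p\colon A\to\bar A$, applied to entries, splits $\mathcal X(A)\to\mathcal X(\bar A)$. So we need only contract the kernel.

Let $\pi=1-sp$. Let $\nu$ count the letters from $N$ in a word of $X(TA)$, with respect to $A=s\bar A\oplus N$. Then $\nu$ commutes with $\partial$, and the kernel is the sum of the eigenspaces with $\nu\ge1$.

First we show that $\nu^{-1}$ is bounded on the kernel. For $|z|=2$, the operator $z^\nu$ applies $a\mapsto a_z=sp(a)+z\pi(a)$ to each letter. We have
$$z^\nu\omega(a,b)=\omega(a_z,b_z)+\bigl((a\cdot b)_z-a_z\cdot b_z\bigr),$$
and the last term lies in $N$. By Lemma 2.1, the operators $z^\nu$ with $|z|=2$ are equibounded.

Let $x_m$ be the component of a form $x$ with $\nu=m$. For large $k$,
$$2^mx_m=\frac1k\sum_{\zeta^k=1}\zeta^{-m}(2\zeta)^\nu x .$$
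Thus $\sum_{m\ge1}x_m/m$ lies in the disked hull of $\{z^\nu x\mid |z|=2\}$. This proves that $\nu^{-1}$ is bounded.

Next we use the Cartan homotopy of [CQ1] to show that $\nu$ is null-homotopic. In word length $n$, identify both parts of $X(TA)$ with $A^{\otimes n}$. Let $t$ move the last letter to the front, and let $\pi_i$ apply $\pi$ to the $i$th letter. The boundaries are $\partial_0=\sum_{j=0}^{n-1}t^j$ on the even part and $\partial_1=1-t$ on the odd part. Define an odd map $\iota$ by
$$\iota_0=\sum_{1\le i<j\le n}t^{n-j}\pi_i,\qquad \iota_1=\pi_n .$$
It commutes with $\nu$. It is bounded because it is composed of $\pi$, products, a permutation, and two applications of $\Delta$.

Using $\pi_it=t\pi_{i-1}$ with indices modulo $n$, telescoping gives
$$(1-t)\iota_0=\nu-\pi_n\partial_0,\qquad \iota_0(1-t)=\nu-\partial_0\pi_n .$$
Hence $[\partial,\iota]=\nu$, and $\iota\nu^{-1}$ contracts the kernel. ∎
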